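\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumitem,microtype}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Gr}{\mathsf{Gr}}
\DeclareMathOperator{\Bis}{\mathsf{Bis}}
\newcommand*{\Top}{\mathsf{Top}}
\newcommand*{\Grd}{\mathsf{Grd}}
\newcommand*{\Mon}{\mathsf{Mon}^*}
\newcommand*{\G}{\mathcal G}
\newcommand*{\GH}{\mathcal H}
\newcommand*{\GK}{\mathcal K}
\newcommand*{\OO}{\mathcal O}
\newcommand*{\src}{\mathrm s}
\newcommand*{\rng}{\mathrm r}
\newcommand*{\Zak}{\curvearrowright}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}

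\begin{document}
\title[The universal groupoid via the regular action]{The universal groupoid of an inverse semigroup\\ via the regular action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Buss, Exel and Meyer proved that an inverse semigroup has the same actions on topological spaces as a certain étale groupoid, and that this groupoid provides a left adjoint to the bisection functor.  We give a short, self-contained proof.  We let the inverse semigroup act on its space of germs before defining any product of germs.  One identity then yields the groupoid and its actions together.
\end{abstract}
\maketitle

\section{Introduction}

Passing to germs turns an action of an inverse semigroup into an étale groupoid (see \cite{Exel,Paterson}).  Buss, Exel and Meyer~\cite{BEM} found a groupoid of germs \(\Gr(S)\), usually non-Hausdorff, that captures all actions of an inverse semigroup~\(S\) at once.  Their main result has two parts.  The categories of actions of~\(S\) and of \(\Gr(S)\) on topological spaces are isomorphic \cite[Theorem~3.7]{BEM}.  And \(\Gr\) is left adjoint to the functor~\(\Bis\) of bisections, if the arrows between étale groupoids are the algebraic morphisms \cite[Theorem~4.11]{BEM}.  We prove both parts in the same generality, as Theorems \ref{the:actions} and~\ref{the:adjoint}.

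The proof in~\cite{BEM} constructs an action of~\(S\) on the character space of its idempotents, shows that this action is terminal, applies the general theory of groupoids of germs, and then compares the actions.  We reverse this order.  The germs \([t,\varphi]\) form a space on which~\(S\) acts by left multiplication.  They operate on any \(S\)-space by \([t,\varphi]\cdot x=t\cdot x\), and so, in particular, \emph{on themselves}.  This defines their product.  The identity
\[
u\cdot(g\cdot x)=(u\cdot g)\cdot x
\qquad\text{for \(u\in S\) and a germ~\(g\)}
\]
takes one line to check.  It gives the anchor condition and the associativity of every action, and hence also those of the groupoid.  Thus the construction of \(\Gr(S)\) and the passage from \(S\)-actions to \(\Gr(S)\)-actions become a single argument.  We need no preliminary action on characters, no terminal object and no theorem about groupoids of germs.  The adjunction follows from the isomorphism of categories itself, without an equivariant version of it.

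The formula \([t,\varphi]\cdot x=t\cdot x\) and the description of bisections in Lemma~\ref{lem:Cayley} are taken from~\cite{BEM}.  Our action on germs is known one orbit at a time.  Its orbits are the universal transitive actions of Lawson, Margolis and Steinberg, who show that these cover all transitive actions on sets \cite[Section~2]{LMS}; see also \cite{FH,KS} for their role as torsors.  In~\cite{LMS}, the groupoid is then built from a semigroup of filters.  What we add is the use of the equivariance of orbit maps to obtain the topological groupoid and its actions in one step.  Related adjunctions are proved by Cockett and Garner~\cite{CG} and, for pseudogroups, more directly by Taylor~\cite{Taylor}, and Tesolin~\cite{Tesolin} compares sheaves on pseudogroups and on their groupoids.  Our argument needs neither joins nor a completion of~\(S\) to a pseudogroup.

\section{The regular action of an inverse semigroup}
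\label{sec:regular}

As in~\cite{BEM}, inverse semigroups have a unit and a zero, and homomorphisms preserve both.  We fix an inverse semigroup~\(S\) and let~\(E\) be its semilattice of idempotents.  No separation axioms are assumed.  We write \(A\simeq B\) if \(A\) and~\(B\) are both undefined, or both defined and equal.  An expression with an undefined part is undefined.

\begin{definition}
  \label{def:S-space}
  An \emph{\(S\)-space} is a topological space~\(X\) with continuous partial maps \(x\mapsto t\cdot x\) for \(t\in S\), with open domains, such that
  \begin{enumerate}[label=\textup{(A\arabic*)}]
  \item \(1\cdot x=x\), and \(0\cdot x\) is never defined;
  \item \(u\cdot(t\cdot x)\simeq(ut)\cdot x\) for \(u,t\in S\);
  \item \(e\cdot x=x\) if \(e\in E\) and \(e\cdot x\) is defined.
  \end{enumerate}
  A map~\(f\) is \emph{equivariant} if \(f(t\cdot x)\simeq t\cdot f(x)\) for all \(t\) and~\(x\).  Let \(\Top^S\) be the category of \(S\)-spaces and continuous equivariant maps.
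\end{definition}

By (A2) and \(t=tt^*t\), the maps \(t\) and~\(t^*t\) have the same domain.  On it, \(t^*\cdot(t\cdot x)=x\) by~(A3).  So an \(S\)-space is the same as a homomorphism from~\(S\) to the partial homeomorphisms of a space.

\subsection{Characters}

Let~\(\hat E\) be the set of \emph{characters}, that is, homomorphisms \(\varphi\colon E\to\{0,1\}\).  Its topology is generated by the sets
\[
U_t\defeq\{\varphi\in\hat E:\varphi(t^*t)=1\},\qquad t\in S.
\]
For \(u,t\in S\) and \(e\in E\), we have \(U_{ut}\subseteq U_t\) because \((ut)^*(ut)\,t^*t=(ut)^*(ut)\), and \(U_{te}=U_t\cap U_e\) because \((te)^*(te)=t^*t\,e\).

The \emph{anchor} of a point~\(x\) in an \(S\)-space is the function \(\varrho(x)\colon E\to\{0,1\}\) with
\[
\varrho(x)(e)=1\iff e\cdot x\text{ is defined}.
\]
It is a character by (A1)--(A3).  The set \(\varrho^{-1}(U_t)\) is the domain of~\(t\), so \(\varrho\colon X\to\hat E\) is continuous.  Equivariant maps preserve anchors.

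\subsection{The action on germs}

Call two pairs \((t,\varphi)\) and \((t',\varphi)\) with \(\varphi\in U_t\cap U_{t'}\) equivalent if \(te=t'e\) for some \(e\in E\) with \(\varphi(e)=1\).  This relation is transitive because~\(\varphi\) is multiplicative.  The class \([t,\varphi]\) is called a \emph{germ}.  We regard \([t,\varphi]\) as undefined if \(\varphi\notin U_t\).  Since \(U_{te}=U_t\cap U_e\),
\begin{equation}
  \label{eq:shrink}
  [te,\varphi]\simeq[t,\varphi]\qquad\text{if \(e\in E\) and \(\varphi(e)=1\).}
\end{equation}

Let~\(\Gamma\) be the set of germs, with the topology generated by the sets \(\OO(t,V)\defeq\{[t,\varphi]:\varphi\in V\}\) for open \(V\subseteq U_t\).  Put \(\OO_t\defeq\OO(t,U_t)\), \(\src([t,\varphi])\defeq\varphi\) and \(1_\varphi\defeq[1,\varphi]\).  The map \(\varphi\mapsto[t,\varphi]\) on~\(U_t\) is open by definition.  It is continuous because the preimage of \(\OO(t',V)\) is \(U_t\cap V\cap\bigcup_{te=t'e}U_e\).  Hence~\(\src\) restricts to a homeomorphism \(\OO_t\to U_t\) for each~\(t\), and is continuous on~\(\Gamma\).

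\begin{lemma}
  \label{lem:regular}
  The rule \(u\cdot[t,\varphi]\simeq[ut,\varphi]\) makes~\(\Gamma\) an \(S\)-space.
\end{lemma}

\begin{proof}
  If \(te=t'e\) and \(\varphi(e)=1\), then \([ut,\varphi]\simeq[ute,\varphi]\simeq[ut',\varphi]\) by~\eqref{eq:shrink}.  So the rule is well defined.  On~\(\OO_t\), the element~\(u\) acts by the continuous map \(g\mapsto[ut,\src(g)]\) with the open domain \(\OO(t,U_{ut})\).  Axiom~(A1) is clear, and (A2) holds because \(U_{vut}\subseteq U_{ut}\).  If \(e\in E\) and \([et,\varphi]\) is defined, then \(\varphi(t^*et)=1\).  As \(et=t(t^*et)\), equation~\eqref{eq:shrink} gives \([et,\varphi]=[t,\varphi]\), which is~(A3).
\end{proof}

We call this the \emph{regular action} of~\(S\).

\begin{lemma}
  \label{lem:key}
  For any \(S\)-space~\(X\), the rule
  \begin{equation}
    \label{eq:dictionary}
    [t,\varrho(x)]\cdot x\simeq t\cdot x
  \end{equation}
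  defines a continuous map \(\Gamma\times_{\src,\varrho}X\to X\), \((g,x)\mapsto g\cdot x\).  It satisfies
  \begin{equation}
    \label{eq:key}
    u\cdot(g\cdot x)\simeq(u\cdot g)\cdot x\qquad\text{for all \(u\in S\).}
  \end{equation}
\end{lemma}

\begin{proof}
  The germ \([t,\varrho(x)]\) is defined exactly when \(t\cdot x\) is.  If \(te=t'e\) and \(\varrho(x)(e)=1\), then \(e\cdot x=x\), so \(t\cdot x\simeq(te)\cdot x\simeq t'\cdot x\).  Thus the map is well defined.  On the open set where \(g\in\OO_t\), it is the continuous map \((g,x)\mapsto t\cdot x\).  Finally, for \(g=[t,\varrho(x)]\),
  \[
  u\cdot(g\cdot x)\simeq(ut)\cdot x\simeq[ut,\varrho(x)]\cdot x\simeq(u\cdot g)\cdot x.\qedhere
  \]
\end{proof}

\section{The universal groupoid and its actions}
\label{sec:groupoid}

We first fix the terminology.  Let~\(\G\) be a topological groupoid with arrow space~\(\G^{(1)}\), object space~\(\G^{(0)}\), source~\(\src\) and range~\(\rng\).  We identify objects with unit arrows where convenient.

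\begin{definition}
  A \emph{\(\G\)-space} is a space~\(X\) with a continuous anchor map \(\varrho\colon X\to\G^{(0)}\) and a continuous map \(\G^{(1)}\times_{\src,\varrho}X\to X\), \((g,x)\mapsto g\cdot x\), such that
  \begin{equation}
    \label{eq:axioms}
    \varrho(g\cdot x)=\rng(g),\qquad
    g'\cdot(g\cdot x)=(g'g)\cdot x,\qquad
    1_{\varrho(x)}\cdot x=x
  \end{equation}
  whenever \(\src(g)=\varrho(x)\) and \(\src(g')=\rng(g)\).  The arrows of the category \(\Top^\G\) of \(\G\)-spaces are the continuous maps~\(f\) that preserve anchors and satisfy \(f(g\cdot x)=g\cdot f(x)\).
\end{definition}

A \emph{bisection} is an open subset of~\(\G^{(1)}\) that both \(\src\) and~\(\rng\) map homeomorphically onto open sets, and~\(\G\) is \emph{étale} if the bisections cover~\(\G^{(1)}\).  In that case, \(\src\) and~\(\rng\) are open maps and \(\G^{(0)}\) is open in~\(\G^{(1)}\).  The bisections then form an inverse semigroup \(\Bis\G\) under the product of subsets, whose idempotents are the open subsets of~\(\G^{(0)}\).

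Every \(\G\)-space is a \(\Bis\G\)-space: put \(B\cdot x\defeq g\cdot x\) if there is \(g\in B\) with \(\src(g)=\varrho(x)\).  This~\(g\) is unique and depends continuously on~\(x\) in the open set \(\varrho^{-1}(\src(B))\), and (A1)--(A3) follow at once from~\eqref{eq:axioms}.

Now we apply Section~\ref{sec:regular} to the \(S\)-space \(X=\Gamma\).  Let \(\rng\colon\Gamma\to\hat E\) be its anchor map.  Lemma~\ref{lem:key} provides a continuous product \(g'g\defeq g'\cdot g\), defined when \(\src(g')=\rng(g)\).  For \(g=[t,\varphi]\), these definitions read
\begin{equation}
  \label{eq:explicit}
  \rng(g)(e)=\varphi(t^*et),\qquad [u,\rng(g)]\,g\simeq[ut,\varphi].
\end{equation}
So the spaces \(\Gamma\) and~\(\hat E\), with these operations, are exactly the data that define \(\Gr(S)\) in \cite[Section~3]{BEM}, and we use this name for them.

\begin{proposition}
  \label{pro:groupoid}
  \(\Gr(S)\) is an étale groupoid, and \eqref{eq:dictionary} makes every \(S\)-space a \(\Gr(S)\)-space.  The map \(\OO\colon t\mapsto\OO_t\) is a homomorphism \(S\to\Bis\Gr(S)\).
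\end{proposition}

\begin{proof}
  Let~\(X\) be an \(S\)-space.  For idempotent~\(u\), equation~\eqref{eq:key} shows that \(u\cdot(g\cdot x)\) is defined exactly when \(u\cdot g\) is.  This means \(\varrho(g\cdot x)=\rng(g)\).  For \(g'=[u,\rng(g)]\), the same equation now reads \(g'\cdot(g\cdot x)=(g'g)\cdot x\).  Also \(1_{\varrho(x)}\cdot x=1\cdot x=x\).  Thus \eqref{eq:axioms} holds in every \(S\)-space.

  In the \(S\)-space~\(\Gamma\), the identities~\eqref{eq:axioms} say that \(\rng(g'g)=\rng(g')\), that the product is associative, and that the germs~\(1_\varphi\) are left units.  From~\eqref{eq:explicit} we read off \(\src(g'g)=\src(g)\), \(\rng(1_\varphi)=\varphi\) and \(g\,1_{\src(g)}=g\).  So \(\Gr(S)\) is a category, and its structure maps are continuous.

  If \(g=[t,\varphi]\), then \([t^*,\rng(g)]\,g=[t^*t,\varphi]=1_\varphi\) by \eqref{eq:explicit} and~\eqref{eq:shrink}.  A category in which every arrow has a left inverse is a groupoid.  On~\(\OO_t\), inversion is the continuous map \(g\mapsto[t^*,\rng(g)]\).  It is therefore a homeomorphism of~\(\Gamma\) that exchanges \(\OO_t\) and~\(\OO_{t^*}\).  Since \(\rng(g)=\src(g^{-1})\), each~\(\OO_t\) is a bisection, and \(\Gr(S)\) is étale.

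  Finally, \(\OO_u\OO_t=\OO_{ut}\) by~\eqref{eq:explicit} and \(U_{ut}\subseteq U_t\), while \(\OO_0\) is empty and \(\OO_1\) is the set of units.
\end{proof}

\begin{theorem}
  \label{the:actions}
  Formula~\eqref{eq:dictionary} defines an isomorphism of categories \(\Top^S\cong\Top^{\Gr(S)}\) that does not change the underlying spaces and maps.
\end{theorem}

\begin{proof}
  Proposition~\ref{pro:groupoid} turns \(S\)-spaces into \(\Gr(S)\)-spaces.  Conversely, a \(\Gr(S)\)-space with anchor map~\(\varrho'\) becomes an \(S\)-space through the homomorphism~\(\OO\):
  \[
  t\cdot x\simeq\OO_t\cdot x\simeq[t,\varrho'(x)]\cdot x.
  \]
  Here \(e\cdot x\) is defined exactly when \(\varrho'(x)(e)=1\), so \(\varrho'=\varrho\).  Hence, in both constructions, the two actions have the same anchor map and satisfy~\eqref{eq:dictionary}.  This formula determines each action from the other, so the constructions are mutually inverse.  Equivariant maps of either kind preserve anchors, and for a map that preserves anchors, \eqref{eq:dictionary} translates one kind of equivariance into the other.
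\end{proof}

\begin{remark}
  The object space of a groupoid~\(\G\), with \(g\cdot\src(g)=\rng(g)\), is terminal in~\(\Top^\G\): the anchor map is the only equivariant map to it.  So \(\hat E\), with \((t\cdot\varphi)(e)=\varphi(t^*et)\) for \(\varphi\in U_t\), is terminal in~\(\Top^S\).  This is \cite[Theorem~2.22]{BEM}, obtained here as a consequence of Theorem~\ref{the:actions}.
\end{remark}

\section{Functoriality}

Let \(\Mon\) be the category of inverse semigroups with unit and zero.

\subsection{Algebraic morphisms and bisections}

\begin{definition}[see \cite{BS,Zakrzewski}]
  An \emph{algebraic morphism} \(\alpha\colon\G\Zak\GH\) is an action of~\(\G\) on~\(\GH^{(1)}\) with
  \begin{equation}
    \label{eq:commute}
    g\cdot(hk)\simeq(g\cdot h)k
  \end{equation}
  for all \(g\in\G^{(1)}\) and all composable \(h,k\in\GH^{(1)}\).  In particular, its anchor map satisfies \(\varrho_\alpha(hk)=\varrho_\alpha(h)\).
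\end{definition}

Étale groupoids and algebraic morphisms form a category~\(\Grd\).  The identities are the actions by left multiplication.  The composite of~\(\alpha\) with \(\beta\colon\GH\Zak\GK\) has the anchor map \(\varrho_\alpha\circ\varrho_\beta\) and the action \(g\cdot k\simeq(g\cdot\varrho_\beta(k))\cdot k\).  This is the composition of \cite[Section~4.1]{BEM}, written without balanced products.

The next lemma serves only to make \(\Bis\) a functor.  It is essentially \cite[Lemma~4.10]{BEM}; we include a proof.

\begin{lemma}
  \label{lem:Cayley}
  Let~\(\GH\) be an étale groupoid and let~\(\tau\) be a partial homeomorphism of~\(\GH^{(1)}\) with \(\tau(hk)\simeq\tau(h)k\) for all composable \(h,k\).  Then there is a unique \(B\in\Bis\GH\) with \(\tau(h)\simeq B\cdot h\) for all~\(h\).
\end{lemma}

\begin{proof}
  The only candidate is the open set \(B=\tau(\GH^{(0)})\).  Let \(g=\tau(x)\) for a unit~\(x\).  Then \(g=\tau(xx)=gx\), so \(\src(g)=x\).  Moreover, \(\tau(g^{-1})=\tau(xg^{-1})=gg^{-1}=\rng(g)\).  As~\(\tau\) is injective, each of \(\src(g)\) and~\(\rng(g)\) determines \(g\in B\).  So~\(B\) is a bisection, and \(\tau(h)\simeq\tau(\rng(h))h\simeq B\cdot h\).
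\end{proof}

Given \(\alpha\colon\G\Zak\GH\), each \(B\in\Bis\G\) acts on~\(\GH^{(1)}\) by a partial homeomorphism to which the lemma applies, by~\eqref{eq:commute}.  So there is a unique \(\alpha_*(B)\in\Bis\GH\) with
\begin{equation}
  \label{eq:pushforward}
  \alpha_*(B)\cdot h\simeq B\cdot h\qquad\text{for all \(h\in\GH^{(1)}\).}
\end{equation}
By uniqueness, \(\alpha_*\) is a homomorphism and \(\mathrm{Id}_*=\mathrm{Id}\).  For \(\beta\colon\GH\Zak\GK\) and \(k\in\GK^{(1)}\),
\[
(\beta\circ\alpha)_*(B)\cdot k
\simeq(B\cdot\varrho_\beta(k))\cdot k
\simeq\alpha_*(B)\cdot k
\simeq\beta_*(\alpha_*(B))\cdot k.
\]
Thus \(\Bis\colon\Grd\to\Mon\) is a functor.  Since \(\alpha_*(B)=B\cdot\GH^{(0)}\), it is the functor of~\cite{BEM}.

\subsection{The adjunction}

\begin{theorem}
  \label{the:adjoint}
  For every étale groupoid~\(\GH\), the map \(\alpha\mapsto\alpha_*\circ\OO\) is a bijection from the algebraic morphisms \(\Gr(S)\Zak\GH\) to the homomorphisms \(S\to\Bis\GH\).  Consequently, \(\Gr\) is a functor \(\Mon\to\Grd\), left adjoint to~\(\Bis\) with unit~\(\OO\).
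\end{theorem}

\begin{proof}
  By~\eqref{eq:pushforward}, the equation \(\alpha_*\circ\OO=f\) holds if and only if~\(\alpha\) corresponds, under Theorem~\ref{the:actions}, to the action \(t\cdot h\simeq f(t)\cdot h\) of~\(S\) on~\(\GH^{(1)}\).  So for a given homomorphism~\(f\) there is exactly one candidate~\(\alpha\), and we only have to check~\eqref{eq:commute} for it.  Associativity in~\(\GH\) gives \(t\cdot(hk)\simeq(t\cdot h)k\).  Since \(t\cdot h\) and \(t\cdot(hk)\) are both defined exactly when \(\rng(h)\in\src(f(t))\), we also have \(\varrho(hk)=\varrho(h)\).  Now \eqref{eq:commute} follows from~\eqref{eq:dictionary}.

  The bijection says that \(\OO\colon S\to\Bis\Gr(S)\) is a universal arrow from~\(S\) to~\(\Bis\).  A choice of universal arrows for all objects extends uniquely to a left adjoint functor with these arrows as unit \cite[Section~IV.1, Theorem~2]{MacLane}.  In particular, the bijection is natural in \(S\) and~\(\GH\).
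\end{proof}

For a homomorphism \(f\colon S\to T\), the morphism \(\Gr(f)\) corresponds to \(\OO\circ f\).  It therefore comes from the action \(t\cdot[u,\varphi]\simeq[f(t)u,\varphi]\) of~\(S\) on the germs of~\(T\), in agreement with \cite[Section~4.2]{BEM}.

\begin{thebibliography}{99}

\bibitem{BS}
M.~R. Buneci and P.~Stachura, \emph{Morphisms of locally compact groupoids endowed with Haar systems}, arXiv:math/0511613.

\bibitem{BEM}
A.~Buss, R.~Exel, and R.~Meyer, \emph{Inverse semigroup actions as groupoid actions}, Semigroup Forum \textbf{85} (2012), 227--243.  Numbering as in arXiv:1104.0811.

\bibitem{CG}
R.~Cockett and R.~Garner, \emph{Generalising the étale groupoid--complete pseudogroup correspondence}, Adv. Math. \textbf{392} (2021), 108030; arXiv:2004.09699.

\bibitem{Exel}
R.~Exel, \emph{Inverse semigroups and combinatorial \(C^*\)-algebras}, Bull. Braz. Math. Soc. (N.S.) \textbf{39} (2008), 191--313.

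\bibitem{FH}
J.~Funk and P.~Hofstra, \emph{Topos theoretic aspects of semigroup actions}, Theory Appl. Categ. \textbf{24} (2010), 117--147.

\bibitem{KS}
G.~Kudryavtseva and P.~\v{S}kraba, \emph{The principal bundles over an inverse semigroup}, arXiv:1503.08560.

\bibitem{LMS}
M.~V. Lawson, S.~W. Margolis, and B.~Steinberg, \emph{The étale groupoid of an inverse semigroup as a groupoid of filters}, J. Aust. Math. Soc. \textbf{94} (2013), 234--256; arXiv:1106.5198.

\bibitem{MacLane}
S.~Mac~Lane, \emph{Categories for the working mathematician}, 2nd ed., Graduate Texts in Mathematics, vol.~5, Springer, New York, 1998.

\bibitem{Paterson}
A.~L.~T. Paterson, \emph{Groupoids, inverse semigroups, and their operator algebras}, Progress in Mathematics, vol.~170, Birkhäuser, Boston, 1999.

\bibitem{Taylor}
J.~Taylor, \emph{Limits in categories of étale groupoids and pseudogroups}, arXiv:2512.18487.

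\bibitem{Tesolin}
F.~Tesolin, \emph{Actions of pseudogroups and actions of their étale groupoids}, arXiv:2612.24455.

\bibitem{Zakrzewski}
S.~Zakrzewski, \emph{Quantum and classical pseudogroups.~I}, Comm. Math. Phys. \textbf{134} (1990), 347--370.

\end{thebibliography}
\end{document}
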